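\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}_{NLS}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Arnold-Liouville theorem for the focusing NLS equation:\\ a proof by averaging}
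\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kappeler and Topalov on Birkhoff coordinates for the periodic focusing NLS equation near a potential with simple periodic spectrum. The coordinates come from averaging the Fourier transform over the compact group generated by the actions.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The classical Arnold-Liouville theorem \cite{Arn} concerns a Hamiltonian system with $n$ degrees of freedom and $n$ commuting integrals. It says that a compact connected component of a regular level set of the integrals is a torus, and that around this torus there are canonical coordinates in which the Hamiltonian depends on the actions alone. One way to prove it is to show that the flows of the actions are periodic and then to linearize the resulting torus action. In this paper we follow that plan for the focusing nonlinear Schr\"odinger equation
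\begin{equation}\label{eq:nls}
i\p_t u=-\p_x^2u-2|u|^2u,\qquad x\in\T:=\R/\Z,
\end{equation}
and obtain a new proof of the main result of Kappeler and Topalov \cite{KT}.

We use the notation of \cite{KT}. For an integer $N\ge0$ put $H^N_c:=H^N(\T,\C)^2$ and $iH^N_r:=\{\varphi\in H^N_c\,|\,\varphi_2=-\overline{\varphi_1}\}$. For $N=0$ these spaces are written $L^2_c$ and $iL^2_r$. With $\p_1,\p_2$ the components of the $L^2$-gradient, the Poisson bracket and the Hamiltonian are
\[
\{F,G\}:=-i\int_0^1(\p_1F\,\p_2G-\p_2F\,\p_1G)\,dx,\qquad
\HH:=\int_0^1(\p_x\varphi_1\,\p_x\varphi_2+\varphi_1^2\varphi_2^2)\,dx .
\]
For $\varphi=i(u,\bar u)$, Hamilton's equation is \eqref{eq:nls}. Its Lax operator \cite{ZS} is
\[
L(\varphi):=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\p_x+\begin{pmatrix}0&\varphi_1\\ \varphi_2&0\end{pmatrix}.
\]
Let $\spec_pL(\varphi)$ be the spectrum of $L(\varphi)$ on $2$-periodic functions, counted with algebraic multiplicities. It is {\em simple} if all multiplicities equal one. The potentials in $iL^2_r$ with the same periodic spectrum as $\varphi$ form the set $\iso(\varphi)$, and $\iso_o(\varphi)$ is the component of $\varphi$ in it. A set is {\em saturated} if it contains $\iso_o(\varphi)$ whenever it contains $\varphi$. Finally, $\h^N$ is the space of complex sequences with $\sum_{n\in\Z}(1+n^2)^N|z_n|^2<\infty$, and
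\[
i\h^N_r:=\{(z,w)\in\h^N\times\h^N\,|\,w_n=-\overline{z_{-n}}\},\qquad \ell^2:=\h^0,\quad i\ell^2_r:=i\h^0_r .
\]

\begin{Th}[{\cite[Theorem 1.1]{KT}}]\label{th:main}
Let $\psi\in iL^2_r$ be a potential whose periodic spectrum is simple. Then $\iso_o(\psi)$ has a saturated open neighborhood $\W$ in $iL^2_r$ which is mapped onto an open subset of $i\ell^2_r$ by a real analytic diffeomorphism $\Psi=(z_n,w_n)_{n\in\Z}$ with the following properties.
\begin{itemize}
\item[(NF1)] $\{z_n,w_{-m}\}=-i\delta_{nm}$ and $\{z_n,z_m\}=\{w_n,w_m\}=0$ for all $n,m\in\Z$.
\item[(NF2)] For every integer $N\ge0$, $\Psi$ restricts to a real analytic diffeomorphism from $\W\cap iH^N_r$ onto $\Psi(\W)\cap i\h^N_r$.
\item[(NF3)] On $\Psi(\W\cap iH^1_r)$ the function $\HH\circ\Psi^{-1}$ is real analytic and depends only on the actions $I_n:=z_nw_{-n}$, $n\in\Z$.
\end{itemize}
\end{Th}

\noindent{\em Method of proof:} There are three steps.

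\medskip

(1) Torus action: The flows of the actions satisfy a Riemann-Hilbert problem with an explicit jump. Liouville's theorem for entire functions shows that they are $2\pi$-periodic, so the compact group $\G:=(\R/2\pi\Z)^\Z$ acts near $\psi$. Liouville's theorem for subharmonic functions shows that the action is free at $\psi$.

\medskip

(2) Averaging: Averaging the Fourier transform over $\G$, and adjusting finitely many components, gives a chart in which $\G$ acts by rotations. One rescaling and one rotation of each coordinate make the chart canonical.

\medskip

(3) Regularity: The translations in $x$ turn out to be a one-parameter subgroup of $\G$. The space $H^N$ consists of the functions whose translates form a $C^N$ curve in $L^2$, so (NF2) follows from the case $N=0$ by the chain rule.

\medskip

\noindent{\em Additional comments:} The proof in \cite{KT}, which is the only earlier one we know, defines the angles by an Abel map of infinite genus and continues them analytically from a neighborhood of the zero potential. It relies on the normal form at zero \cite{KLTZ}, the normalized differentials of \cite{KT2}, the Dirichlet spectrum, genericity and connectedness theorems for potentials, and spectral asymptotics in each $H^N$. None of these is used here, nor is any result proved in \cite{KT}. The only spectral facts we quote are the elementary ones in Lemma \ref{lem:spectrum}. On the other hand, our argument does not express the angles by abelian integrals.

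\medskip

\noindent{\em Related work:} The contour integrals for the actions go back to Flaschka and McLaughlin \cite{FMcL}; see also \cite{McKV,GK}. Solving Lax equations by factorization is the method of Adler, Kostant, Symes, and Reyman and Semenov-Tian-Shansky \cite{RS}; see \cite{LN} for a periodic problem related to NLS. Linearization by averaging is due to Bochner \cite{Boch}, and Zung \cite{Zung} has made torus actions the basis of normal form theory in finite dimensions. Near an equilibrium, infinite dimensional Birkhoff coordinates were constructed without Riemann surfaces by Kuksin and Perelman \cite{KP}, who average a symplectic form following Eliasson \cite{El}, and later in \cite{BM,BS}. Baroni, Massetti and Procesi \cite{BMP} recently proved an Arnold-Liouville theorem in weighted $\ell^\infty$ spaces under a smallness assumption. These results are perturbative and do not cover a general $\psi\in iL^2_r$. Step (3) is a version of the ``no loss, no gain'' argument of Ebin and Marsden \cite{EM}; compare \cite{Bru}.

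\medskip

\noindent{\em Organization of the paper:} Section \ref{sec:setup} fixes the setup. The actions are studied in Section \ref{sec:actions} and their flows in Section \ref{sec:torus}. The chart is built in Section \ref{sec:chart} and made canonical in Section \ref{sec:canonical}. Section \ref{sec:proof} completes the proof, and the Appendix contains auxiliary results from analysis.

\section{Setup}\label{sec:setup}

\noindent{\em Fourier coordinates:} We identify $iH^N_r$ with $\h^N$ by $q_n:=\int_0^1\varphi_1e^{2\pi inx}dx$, and $i\h^N_r$ with $\h^N$ by $(z,w)\mapsto z$. We regard $\ell^2$ as a real Hilbert space with $\langle a,b\rangle:=\re\sum a_n\bar b_n$. The unit sequences are denoted by $e_n$. Sequences are multiplied componentwise; for example, $e^{i\theta}q=(e^{i\theta_n}q_n)_{n\in\Z}$. The translation $S_t\varphi:=\varphi(\cdot-t)$ multiplies $q_n$ by $e^{2\pi int}$.

The Hamiltonian vector field of $F$ is $X_F:=(-i\p_2F,i\p_1F)$, so that $dG[X_F]=\{G,F\}$. If $F$ is real on $iL^2_r$, then on this space
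\[
X_F=\tfrac i2\nabla F,\qquad dF=\omega(\cdot,X_F),\qquad\text{where}\quad
\omega(h,k):=2\langle ih,k\rangle .
\]
We have $\omega=d\alpha_0$ with $\alpha_0:=\sum\im(\bar q_n\,dq_n)$. The flow of $|q_n|^2$ is $q\mapsto e^{ite_n}q$.

\medskip

\noindent{\em Fundamental solution:} Put
\[
\sigma:=\diag(1,-1),\qquad P_\varphi:=\begin{pmatrix}0&i\varphi_1\\-i\varphi_2&0\end{pmatrix},\qquad
A_\lambda:=-i\lambda\sigma+P_\varphi .
\]
The equation $L(\varphi)M=\lambda M$ reads $\p_xM=A_\lambda M$. Let $M(x,\lambda,\varphi)$ be its solution with $M(0)=\Id$. It has determinant one, is analytic in $(\lambda,\varphi)\in\C\times L^2_c$, and is bounded when $x\in[0,1]$ and $\im\lambda$ and $\varphi$ are bounded. By Cauchy's estimate its derivatives in $\lambda$ and $\varphi$ obey the same kind of bound. For $\varphi=0$ it equals $E_\lambda(x):=e^{-i\lambda\sigma x}$. Variation of constants gives
\begin{equation}\label{eq:dM}
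dM(x)[h]=M(x)\int_0^xM^{-1}P_hM\,dy .
\end{equation}
We write
\[
M(1,\lambda)=\begin{pmatrix}m_1&m_2\\m_3&m_4\end{pmatrix},\qquad
\Delta:=m_1+m_4,\qquad \chi_p:=\Delta^2-4,
\]
and $T(x,\lambda):=M(x,\lambda)M(1,\lambda)M(x,\lambda)^{-1}$. Then $T(\cdot,\lambda)\in H^1(\T)$ and $\p_xT=[A_\lambda,T]$. Since $T(x,\lambda)=M(1,\lambda,S_{-x}\varphi)$ has trace $\Delta$, the function $\Delta$ is translation invariant.

\medskip

\noindent{\em Periodic spectrum:} We need the following standard facts.

\begin{Lem}\label{lem:spectrum}
Let $\varphi\in L^2_c$.
\begin{itemize}
\item[(i)] $\spec_pL(\varphi)$ is the set of zeros of $\chi_p(\cdot,\varphi)$, counted with their orders.
\item[(ii)] $\spec_pL(\varphi)$ determines $\Delta(\cdot,\varphi)$.
\item[(iii)] For every large integer $R$, $\chi_p(\cdot,\varphi)$ has two zeros in each disk $\{|\lambda-n\pi|<\pi/4\}$ with $|n|>R$, it has $4R+2$ zeros in $\mathcal B_R:=\{|\lambda|<R\pi+\pi/4\}$, and it has no others.
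\item[(iv)] If $\varphi\in iL^2_r$, then $\Delta(\bar\lambda)=\overline{\Delta(\lambda)}$ and $\chi_p\le0$ on $\R$.
\end{itemize}
\end{Lem}

For (i) see \cite[Lemma 2.6 of the arXiv version]{KLT}. Items (ii) and (iii) are consequences of $\Delta=2\cos\lambda+o(e^{|\im\lambda|})$, by the product formula for $\chi_p$ and by Rouch\'e's theorem; see \cite{GK}. Item (iv) holds because $M(1,\lambda)\in SU(2)$ for real $\lambda$. The next estimate is also standard, and we prove it in the Appendix.

\begin{Lem}\label{lem:l2}
Let $\eps_n(x)\equiv\eps_n(x,\varphi):=\sup_{|\lambda-n\pi|\le1}|M(x,\lambda,\varphi)-E_\lambda(x)|$. Then $\sum_n\eps_n(x)^2$ is bounded uniformly for $x\in[0,1]$ and $\varphi$ in bounded subsets of $L^2_c$.
\end{Lem}

\noindent{\em Lax equations:} By \eqref{eq:dM}, $d\Delta[h]=\int_0^1\tr(TP_h)\,dx$. Hence
\begin{equation}\label{eq:XDelta}
X_{\Delta(\lambda)}=-(T_{12},T_{21}),\qquad P_{X_{\Delta(\lambda)}}=-\tfrac i2[\sigma,T(\cdot,\lambda)].
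\end{equation}

\begin{Lem}\label{lem:lax}
Let $\mu\in\C$. For each of the following pairs $(h,B)$ we have
\begin{equation}\label{eq:lax}
dM(x,\mu)[h]=B(x)M(x,\mu)-M(x,\mu)B(0),\qquad d\Delta(\mu)[h]=0:
\end{equation}
\begin{itemize}
\item[(i)] $h=X_{\Delta(\lambda)}$ and $B=\dfrac{2T(\cdot,\lambda)-\Delta(\lambda)}{4(\lambda-\mu)}$, where $\lambda\ne\mu$;
\item[(ii)] $h=(i\varphi_1,-i\varphi_2)$ and $B=i\sigma/2$;
\item[(iii)] $h=X_{\HH}$ and $B=2\mu A_\mu+i\sigma(\p_xP_\varphi-P_\varphi^2)$, where $\varphi\in H^2_c$.
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:lax}]
In each case $B\in H^1(\T)$ and $P_h=\p_xB-[A_\mu,B]$. Indeed, the right side equals $[A_\lambda-A_\mu,B]=-\frac i2[\sigma,T]$ in (i), $i\sigma P_\varphi$ in (ii), and $i\sigma(\p_x^2P_\varphi-2P_\varphi^3)$ in (iii). So $M^{-1}P_hM=\p_x(M^{-1}BM)$, and \eqref{eq:dM} gives the first identity. Its trace at $x=1$ is the second.
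\end{proof}

\section{Actions on the neighborhood $V$}\label{sec:actions}

From now on $\psi\in iL^2_r$ is fixed and has simple periodic spectrum. For $|n|>R$ put
\[
D_n:=\{|\lambda-n\pi|<\pi/4\},\qquad \Omega_n:=\{1/2<|\lambda-n\pi|<1\},
\]
and let $s_0:=-2i\sin\lambda$ on $\Omega_n$. We take $R$ so large that Lemma \ref{lem:spectrum} (iii) holds for $\psi$ and $|\chi_p(\cdot,\psi)/s_0^2-1|<1/4$ on these annuli. This is possible by Lemma \ref{lem:l2}.

By Lemma \ref{lem:spectrum} (iv) a real zero of $\chi_p(\cdot,\psi)$ would be multiple. So its zeros in $\mathcal B_R$ form $2R+1$ non-real conjugate pairs. Join the upper zeros to the real axis by disjoint segments in $\mathcal B_R$, add the mirror images, and thicken. This gives smooth Jordan domains $D_n$, $|n|\le R$, with disjoint closures in $\mathcal B_R$, each symmetric about $\R$ and containing one pair. For $|n|\le R$ let $\Omega_n$ be a thin annular neighborhood of $\p D_n$, and let $s_0$ be a branch of $\sqrt{\chi_p(\cdot,\psi)}$ on it. Such a branch exists because $D_n$ contains two zeros.

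For all $n$ let $\Gamma_n:=\p D_n$, oriented counterclockwise, and put $\Gamma:=\bigcup\Gamma_n$ and $\Omega:=\bigcup\Omega_n$. On $\Omega$, $|s_0|$ is bounded above and away from zero. Hence $\chi_p/s_0^2$ is Lipschitz in $\varphi$ on bounded sets, uniformly on $\Omega$, and
\begin{equation}\label{eq:V}
V:=\Big\{\varphi\in L^2_c\,\Big|\,\|\varphi\|<\|\psi\|+1,\ \ \sup_\Omega|\chi_p(\cdot,\varphi)/s_0^2-1|<\tfrac12\Big\}
\end{equation}
is an open neighborhood of $\psi$. Put $U:=V\cap iL^2_r$. On $\Omega\times V$ define $s:=s_0\sqrt{\chi_p/s_0^2}$, using the principal branch. Then $s$ is analytic, $s^2=\chi_p$, and $|s|$ is bounded away from zero. The {\em actions} are
\begin{equation}\label{eq:J}
J_n(\varphi):=-\frac1\pi\oint_{\Gamma_n}(\lambda-n\pi)\,\frac{\p_\lambda\Delta}{s}\,d\lambda,\qquad n\in\Z,\quad\varphi\in V .
\end{equation}
They depend only on $\Delta(\cdot,\varphi)$. The eigenvalue $\rho:=(\Delta+s)/2$ of $M(1,\lambda)$ satisfies $\p_\lambda\rho/\rho=\p_\lambda\Delta/s$ and $d\rho/\rho=d\Delta/s$. So an integration by parts gives
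\begin{equation}\label{eq:dJ}
dJ_n=\frac1\pi\oint_{\Gamma_n}\frac{d\Delta(\lambda)}{s}\,d\lambda,\qquad
X_n:=X_{J_n}=\frac1\pi\oint_{\Gamma_n}\frac{X_{\Delta(\lambda)}}{s}\,d\lambda .
\end{equation}
We compare $J_n$ with $J_n^0:=-\int_0^1\varphi_1e^{2\pi inx}dx\int_0^1\varphi_2e^{-2\pi inx}dx$, which equals $|q_n|^2$ on $iL^2_r$.

\begin{Prop}\label{prop:J}
The map $J=(J_n):V\to\ell^1$ is bounded and analytic, and it is real on $U$. For each $\varphi\in V$,
\begin{equation}\label{eq:tail}
\lim_{K\to\infty}\ \sup_{\|h\|\le1}\ \sum_{|n|>K}\big|d^2_\varphi(J_n-J_n^0)[h,h]\big|=0 .
\end{equation}
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:J}]
By \eqref{eq:J} the $J_n$ are analytic and bounded on $V$, uniformly in $n$. For $\varphi\in U$, both $s(\lambda)$ and $\overline{s(\bar\lambda)}$ are continuous square roots of $\chi_p$ on $\Gamma_n$. They have opposite signs, since $\chi_p<0$ on $\Gamma_n\cap\R$. As conjugation reverses the orientation of $\Gamma_n$, $J_n$ is real.

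Let $|n|>R$ and write $\eps_n:=\eps_n(1)$. On $\Omega_n$ we have $s=-2i\sin\lambda+O(\eps_n)$, and so $\rho=e^{-i\lambda}+O(\eps_n)$. Suppose that $\eps_n$ is less than a small constant $\eps_*$. Then $m_1$ has no zeros in $\overline{D_n}$. The identity $(\rho-m_1)(\rho-m_4)=m_2m_3$ gives, on $\Omega_n$,
\[
\log\frac\rho{m_1}=\log\Big(1+\frac{m_2m_3}{m_1(\rho-m_4)}\Big)=m_2m_3\,\kappa .
\]
Here $\kappa$ is analytic in $(\lambda,\varphi)$, and $\kappa=\kappa_0+O(\eps_n)$ with $\kappa_0:=(e^{-2i\lambda}-1)^{-1}$. Thus $\p_\lambda\Delta/s=\p_\lambda m_1/m_1+\p_\lambda(m_2m_3\kappa)$. The first term does not contribute to \eqref{eq:J}, so
\begin{equation}\label{eq:Jquad}
J_n=\frac1\pi\oint_{\Gamma_n}m_2m_3\,\kappa\,d\lambda .
\end{equation}
Hence $|J_n|\le C\eps_n^2$. This bound is trivially true if $\eps_n\ge\eps_*$. By Lemma \ref{lem:l2}, $J$ is bounded in $\ell^1$, and it is analytic by (A1) of the Appendix.

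Now fix $\varphi$ and let $\|h\|\le1$. For large $|n|$, \eqref{eq:Jquad} holds on a ball around $\varphi$ that does not depend on $n$. So the first two derivatives of $\kappa$ at $\varphi$ are bounded on $\Gamma_n$, uniformly in $n$. Let $\beta_n(h)$ be the sum of the suprema on $\Gamma_n$ of $|m_j|$, $|d_\varphi m_j[h]|$, $|d^2_\varphi m_j[h,h]|$ and $|d_0m_j[h]|$, for $j=2,3$. By Cauchy's formula and Lemma \ref{lem:l2}, $\sum\beta_n(h)^2\le C$ uniformly in $h$. By \eqref{eq:dM}, on $\Gamma_n$,
\[
|d_\varphi m_j[h]-d_0m_j[h]|\le C\tilde\eps_n,\qquad
\tilde\eps_n:=\eps_n+\Big(\int_0^1\eps_n(x)^2dx\Big)^{1/2},
\]
and $(\tilde\eps_n)\in\ell^2$. Differentiate \eqref{eq:Jquad} twice. Every term except $2\,d_\varphi m_2[h]\,d_\varphi m_3[h]\,\kappa$ has an undifferentiated factor $m_2$ or $m_3$, which is $O(\eps_n)$. Therefore
\[
d^2_\varphi J_n[h,h]=\frac2\pi\oint_{\Gamma_n}d_0m_2[h]\,d_0m_3[h]\,\kappa_0\,d\lambda+O\big(\tilde\eps_n\beta_n(h)\big).
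\]
The residue of $\kappa_0$ at $n\pi$ is $i/2$, and by \eqref{eq:dM} the product $d_0m_2[h]\,d_0m_3[h]$ equals $-J_n^0(h)$ there. So the first term on the right is $2J_n^0(h)=d^2J^0_n[h,h]$. The Cauchy-Schwarz inequality now gives \eqref{eq:tail}.
\end{proof}

For $\theta\in\ell^\infty(\Z,\R)$ let $X_\theta$ be the Hamiltonian vector field of $\sum\theta_nJ_n$. It is analytic on $V$ and tangent to $iL^2_r$.

\begin{Coro}\label{coro:X}
Let $\Theta$ be a closed ball in $\ell^\infty(\Z,\R)$, equipped with the product topology.
\begin{itemize}
\item[(i)] For $\theta\in\Theta$, $\|X_\theta(\varphi)\|\le C/\dist(\varphi,\p V)$, and $X_\theta$ is locally Lipschitz uniformly in $\theta$.
\item[(ii)] $X_\theta(\varphi)=\sum\theta_nX_n(\varphi)$ converges in norm and is continuous on $\Theta\times V$.
\item[(iii)] For $\varphi\in U$, the operator $d_\varphi X_\theta-i\theta$ is compact on $\ell^2$.
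\end{itemize}
\end{Coro}

\begin{proof}[Proof of Corollary \ref{coro:X}]
Item (i) is Cauchy's estimate. By (A2) of the Appendix, $d_\varphi J:L^2_c\to\ell^1$ is compact. Hence $\sum_{|n|>K}|d_\varphi J_n[h]|\to0$ uniformly for $\|h\|\le1$. Together with (i) this gives (ii). By \eqref{eq:XDelta} and \eqref{eq:dJ}, each $X_n$ is bounded as a map $V\to H^1_c$. By Cauchy's formula $d_\varphi X_n$ is then bounded from $L^2_c$ to $H^1_c$, hence compact on $L^2_c$. The series $d_\varphi X_\theta-i\theta=\sum\theta_n(d_\varphi X_n-ie_n)$ converges in operator norm by \eqref{eq:tail}, which proves (iii).
\end{proof}

\section{The torus action}\label{sec:torus}

By \eqref{eq:dJ} and Lemma \ref{lem:lax} (i), $d\Delta(\mu)[X_\theta]=0$ for all $\mu$. In particular the actions Poisson commute. By Lemma \ref{lem:lax} (ii) they also commute with $\sum|q_n|^2$. So a trajectory of $X_\theta$ starting at $\varphi\in U$ stays in the closed set
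\[
\{\varphi'\in iL^2_r\,|\,\Delta(\cdot,\varphi')=\Delta(\cdot,\varphi),\ \|\varphi'\|=\|\varphi\|\}.
\]
The inequalities in \eqref{eq:V} hold on this set with a fixed margin, so it lies in $V$ at a positive distance from $\p V$. By Corollary \ref{coro:X} (i), $X_\theta$ is bounded on it. Hence $X_\theta$ is complete on $U$. Let $\Phi_\theta:U\to U$ be its time one map. It is symplectic, and $\Phi_{\theta+\theta'}=\Phi_\theta\circ\Phi_{\theta'}$ because the vector fields commute.

For $\lambda\in\Omega$ and $\varphi\in V$ put
\[
Q(x,\lambda):=\frac{2T(x,\lambda)-\Delta(\lambda)}{s(\lambda)} .
\]
Then $\tr Q=0$, and $Q^2=\Id$ by the Cayley-Hamilton theorem.

\begin{Lem}\label{lem:RH}
Let $\varphi\in U$ and $\theta\in\ell^\infty(\Z,\R)$. There are matrices $g(x,\mu)\in SL(2,\C)$, defined for $x\in\T$ and $\mu\in\C\setminus\Gamma$, with the following properties.
\begin{itemize}
\item[(i)] $g(x,\cdot)$ is analytic and bounded, and it tends to $\Id$ as $\im\mu\to\infty$.
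\item[(ii)] $M(x,\mu,\Phi_\theta\varphi)=g(x,\mu)\,M(x,\mu,\varphi)\,g(0,\mu)^{-1}$ for $0\le x\le1$.
\item[(iii)] The restrictions of $g$ to the inner and the outer side of $\Gamma_n$ extend to analytic functions $g_+$ and $g_-$ on $\Omega_n$, and
\[
g_+=g_-\exp\big(\tfrac i2\theta_nQ(x,\mu,\varphi)\big).
\]
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:RH}]
By \eqref{eq:dJ} and Lemma \ref{lem:lax} (i), formula \eqref{eq:lax} holds for $h=X_n$ with
\[
B_n(x,\mu):=\frac1{4\pi}\oint_{\Gamma_n}\frac{Q(x,\lambda)}{\lambda-\mu}\,d\lambda .
\]
Let $\delta_n:=\sup_{\Omega_n}|Q(x,\cdot)-\sigma|$. For $|n|>R$ we have $\delta_n\le C(\eps_n(x)+\eps_n(1))$, so $\sum\delta_n^2\le C$ uniformly in $x$ and on $V$. Moving the contour inside $\Omega_n$ away from $\mu$, we get
\[
\big|B_n(x,\mu)-\tfrac i2\sigma\mathbf 1_{D_n}(\mu)\big|\le\frac{C\delta_n}{1+|\mu-n\pi|},\qquad\mu\notin\Gamma_n .
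\]
By the Cauchy-Schwarz inequality, $B:=\sum\theta_nB_n$ converges uniformly for bounded $\mu$, is bounded, and tends to zero as $\im\mu\to\infty$. All of this is uniform in $x$ and on $V$. The matrix $B$ is traceless and satisfies \eqref{eq:lax} with $h=X_\theta$. By Cauchy's formula it extends from the two sides of $\Gamma_n$ to analytic functions $B_\pm$ on $\Omega_n$, and $B_+-B_-=\frac i2\theta_nQ$.

Evaluate $B$, $M$ and $Q$ along the trajectory $\Phi_{t\theta}\varphi$, and solve
\[
\p_tg=Bg,\qquad g|_{t=0}=\Id .
\]
The solution has determinant one and satisfies (i). Its extensions $g_\pm$ solve the same equation with $B_\pm$. By \eqref{eq:lax}, the matrices $M(x)$ and $g(x)M(x)|_{t=0}\,g(0)^{-1}$ solve the same linear equation in $t$, so they are equal. Since $s$ does not depend on $t$, it follows that $Q=g_\pm Q_0g_\pm^{-1}$ on $\Omega_n$, where $Q_0:=Q|_{t=0}$. Therefore
\[
\p_t(g_-^{-1}g_+)=g_-^{-1}(B_+-B_-)g_+=\tfrac i2\theta_nQ_0\,g_-^{-1}g_+ .
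\]
Taking $t=1$ proves the Lemma.
\end{proof}

\begin{Th}\label{th:torus}
The maps $\Phi_\theta$ define a continuous symplectic action of $\G=(\R/2\pi\Z)^\Z$ on $U$ with the following properties.
\begin{itemize}
\item[(T1)] It preserves $\Delta$ and commutes with the translations $S_t$.
\item[(T2)] Each point of $U$ is the center of a ball in $L^2_c$ to which all $\Phi_\theta$ extend as analytic maps into $V$, jointly continuous in $(\theta,\varphi)$.
\item[(T3)] $e^{-i\theta}d_\psi\Phi_\theta-\Id$ is compact for every $\theta$.
\item[(T4)] The stabilizer of $\psi$ is trivial.
\end{itemize}
\end{Th}

\begin{proof}[Proof of Theorem \ref{th:torus}]
Suppose that $\theta$ is bounded and all $\theta_n\in2\pi\Z$. Since $Q^2=\Id$, Lemma \ref{lem:RH} (iii) gives $g_+=\pm g_-$. After changing the sign of $g(x,\cdot)$ in some of the $D_n$ we obtain a bounded entire function, which equals $\Id$ by (i). By (ii), $\varphi$ and $\Phi_\theta\varphi$ have the same fundamental solution, so they are equal. Thus the action factors through $\G$.

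Translations are symplectic and preserve $U$ and $J$, which gives (T1). By Corollary \ref{coro:X}, the standard theorem on dependence on parameters applies to $\p_t\varphi=X_\theta(\varphi)$ on $V$, with $\theta\in\Theta:=[-\pi,\pi]^\Z$. The pairs $(\theta,\varphi)$ whose solution exists up to time one form an open set containing $\Theta\times U$. On this set the time one map is continuous, and it is analytic in $\varphi$. Since $\Theta$ is compact, (T2) and the continuity of the action follow. Property (T3) follows from Corollary \ref{coro:X} (iii) by integrating
\[
\p_t\big(e^{-it\theta}d_\psi\Phi_{t\theta}\big)=e^{-it\theta}\big(d_{\Phi_{t\theta}\psi}X_\theta-i\theta\big)\,d_\psi\Phi_{t\theta}.
\]

To prove (T4), let $\theta\in\Theta$ satisfy $\Phi_\theta\psi=\psi$, and write $g(\mu):=g(0,\mu)$. By (ii) with $x=1$, $g(\mu)$ commutes with $M(1,\mu,\psi)$. Let $\nu^{\pm1}$ be the eigenvalues of $g(\mu)$ and consider
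\[
f:=|\tr g-2|+|\tr g+2|=2\big(|\nu|+|\nu|^{-1}\big).
\]
The first expression shows that $f$ is subharmonic off $\Gamma$. On $\Omega_n$ the matrices $g_\pm$ commute with $Q(0,\mu)$, whose eigenvalues are $\pm1$. So by (iii) the eigenvalues of $g_+$ are those of $g_-$ multiplied by $e^{\pm i\theta_n/2}$, and $g_+$ and $g_-$ give the same $f$ on $\Omega_n$. Thus $f$ extends to a bounded subharmonic function on $\C$. It is therefore constant, and $f=4$ by (i).

It follows that the analytic function $\tr g$ takes values in $[-2,2]$, so it is locally constant. Outside the domains $D_n$ it equals $2$ by (i), so $\nu=1$ there. Hence $\tr g=2\cos(\theta_n/2)$ in $D_n$.

Now let $\lambda\in D_n$ be a periodic eigenvalue of $L(\psi)$. The traceless matrix $2M(1,\mu)-\Delta(\mu)$ has determinant $-\chi_p(\mu)$, which has a simple zero at $\mu=\lambda$. So at $\lambda$ this matrix is nilpotent and not zero. The matrix $g(\lambda)$ commutes with it and therefore has a double eigenvalue. Thus $\tr g(\lambda)=\pm2$, and $\theta_n\in2\pi\Z$.
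\end{proof}

\section{The pre-Birkhoff map and its Jacobian}\label{sec:chart}

A {\em tube} is a set $\bigcup_{\theta\in\G}\Phi_\theta(\mathcal O)$, where $\mathcal O\subseteq U$ is an open ball centered at $\psi$. Tubes are open, connected and invariant. Since $\G$ is compact, every neighborhood of the orbit of $\psi$ contains a tube.

\begin{Def}
A real analytic map $Y$ from an invariant open neighborhood of $\psi$ to $\ell^2$ is {\em admissible} if $Y\circ\Phi_\theta=e^{i\theta}Y$ for all $\theta\in\G$ and $d_\psi Y-\Id$ is compact. It is a {\em chart} if, in addition, $Y_n(\psi)\ne0$ for all $n$ and $Y$ maps some tube diffeomorphically onto an open set.
\end{Def}

Let $\Pi_K$ be the projection onto the modes $|n|>K$. The next Lemma combines the Fredholm alternative with commutation relations, as is usual in this subject \cite{GK,KT}.

\begin{Lem}\label{lem:chart}
Let $Y$ be admissible and let $\|\Pi_K(d_\psi Y-\Id)\|\le1/3$. Assume that, for $|n|\le K$, $Y_n(\psi)\neq0$ and $|Y_n|^2-J_n$ is constant. Then $Y$ is a chart.
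\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:chart}]
The operator $d_\psi Y$ is Fredholm of index zero, so it is invertible if no non-zero vector is orthogonal to its range. Put $\vartheta_n:=\arg Y_n$ for $|n|\le K$, and $f_c:=\langle c,Y\rangle$ for $c\in\Pi_K\ell^2$. We have to show that a relation
\[
\sum_{|n|\le K}(a_n\,dJ_n+b_n\,d\vartheta_n)+df_c=0\quad\text{at }\psi
\]
is trivial. For $|m|,|n|\le K$, equivariance gives $\{\vartheta_n,J_m\}=\delta_{nm}$ and $\{f_c,J_m\}=\{f_{ic},J_m\}=0$. Evaluating the relation on $X_m$ gives $b_m=0$. Evaluating it next on $X_{f_{ic}}$ gives $\{f_c,f_{ic}\}(\psi)=0$. But $\nabla f_c(\psi)=(d_\psi Y)^*c$ is within $\|c\|/3$ of $c$, and likewise for $ic$. Hence
\[
0=2\{f_{ic},f_c\}(\psi)=\langle\nabla f_{ic},i\nabla f_c\rangle\ge\big(1-\tfrac23-\tfrac19\big)\|c\|^2 ,
\]
so $c=0$. Evaluating on $X_{\vartheta_m}$ finally gives $a_m=0$.

Thus $Y$ is a local diffeomorphism at $\psi$, and by equivariance at every point of its orbit. If $Y_n(\psi)=0$, then $Y$ is constant on the curve $\Phi_{te_n}\psi$. This curve is then constant for small $t$, contrary to (T4). So all $Y_n(\psi)\ne0$, and $Y$ is injective on the orbit. A local diffeomorphism that is injective on a compact set is injective on a neighborhood of that set.
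\end{proof}

\begin{Prop}\label{prop:prebirkhoff}
There exists a chart. Moreover, there is a sequence $k\in\Z^\Z$, with $k_n=n$ for large $|n|$, such that $S_t=\Phi_{2\pi tk}$ on some tube for all $t\in\R$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:prebirkhoff}]
With $d\theta$ the Haar probability measure on $\G$, put
\[
Z(\varphi):=\int_\G e^{-i\theta}\,\Phi_\theta(\varphi)\,d\theta,\qquad\varphi\in U .
\]
This map is real analytic by (T2), and $Z\circ\Phi_\theta=e^{i\theta}Z$. The operator $d_\psi Z-\Id$ is the average of the uniformly bounded compact operators in (T3). By dominated convergence it sends weakly null sequences to null sequences, so it is compact. Thus $Z$ is admissible. Choose $K$ with $\|\Pi_K(d_\psi Z-\Id)\|\le1/3$.

We now replace the components $Z_n$ with $|n|\le K$. By (T4), the functions $\theta\mapsto q_m(\Phi_\theta\psi)$, $m\in\Z$, separate the points of $\G$. By the Stone-Weierstrass theorem, the monomials in these functions and their conjugates span a dense subspace of $C(\G)$. So for each $|n|\le K$ there is a monomial $f_n$ in the variables $q_m,\bar q_m$ such that
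\[
F_n(\varphi):=\int_\G e^{-i\theta_n}f_n(\Phi_\theta\varphi)\,d\theta
\]
does not vanish at $\psi$. Define the {\em pre-Birkhoff map} $Y$ by
\[
Y_n:=\sqrt{1+J_n-J_n(\psi)}\ \frac{F_n}{|F_n|}\quad(|n|\le K),\qquad Y_n:=Z_n\quad(|n|>K).
\]
Its domain is the set where $F_n\ne0$ and $J_n>J_n(\psi)-1$ for $|n|\le K$. By Lemma \ref{lem:chart}, $Y$ is a chart.

Each monomial satisfies $f_n\circ S_t=e^{2\pi ik_nt}f_n$ for some integer $k_n$. Put $k_n:=n$ for $|n|>K$. By (T1), the domain of $Y$ is translation invariant and
\[
Y\circ S_t=e^{2\pi itk}Y=Y\circ\Phi_{2\pi tk}.
\]
Let $\varphi$ lie in a tube on which $Y$ is injective. For small $t$ both $S_t\varphi$ and $\Phi_{2\pi tk}\varphi$ lie in this tube, so they are equal. Since the two one-parameter groups commute, the equality extends to all $t$.
\end{proof}

\section{Canonical coordinates}\label{sec:canonical}

Invariant one-forms have a simple expression in any chart.

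\begin{Lem}\label{lem:division}
Let $Y$ be a chart and let $\alpha$ be an invariant real analytic one-form on a tube. Then, on a smaller tube,
\begin{equation}\label{eq:alpha}
\alpha=\sum_{n\in\Z}\Big(a_n\im(\bar Y_n\,dY_n)+b_n\,d|Y_n|^2\Big),
\end{equation}
where $a$ and $b$ are invariant real analytic maps into $\ell^\infty(\Z,\R)$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:division}]
Use $y=Y$ as a coordinate, put $p:=Y(\psi)$, and write $\alpha=\langle v(y),dy\rangle$. Invariance means that $v(e^{i\theta}y)=e^{i\theta}v(y)$. Formula \eqref{eq:alpha} amounts to $v_n=(2b_n+ia_n)y_n$. Since the quotients $v_n/y_n$ are invariant, it suffices to show that they define a real analytic map into $\ell^\infty$ near $p$.

Replace $\bar y$ by an independent variable $\eta$. Then $v$ extends to a bounded analytic map on a set $\{\|y-p\|,\|\eta-\bar p\|<4\delta\}$, and equivariance gives
\[
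(y_n\p_{y_n}-\eta_n\p_{\eta_n})v_n=v_n .
\]
Let $|p_n|<\delta$, and fix all coordinates except $y_n,\eta_n$ at their values at a point with $\|y-p\|,\|\eta-\bar p\|<\delta$. The bidisk $\{|y_n|,|\eta_n|<2\delta\}$ then contains that point and lies in the domain of $v$. The Taylor series of $v_n$ on this bidisk contains only the monomials $y_n^{j+1}\eta_n^j$. So $v_n/y_n$ is analytic, and it is bounded by $\sup\|v\|/(2\delta)$ by the Schwarz lemma. Only finitely many $n$ have $|p_n|\ge\delta$, and for these $v_n/y_n$ is clearly analytic and bounded near $(p,\bar p)$. Now apply (A1).
\end{proof}

\begin{Prop}\label{prop:canonical}
There are a tube $\W$ and a real analytic diffeomorphism $z$ from $\W$ onto an open subset of $\ell^2$ such that $z\circ\Phi_\theta=e^{i\theta}z$, $z^*\omega=\omega$, and $|z_n|^2-J_n$ is constant for each $n$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:canonical}]
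We pass to smaller tubes when necessary. Let $Y$ be a chart, $p:=Y(\psi)$, and
\[
\alpha:=\int_\G\Phi_\theta^*\alpha_0\,d\theta .
\]
In the chart this is an average over linear rotations, whose orbits are compact, so $\alpha$ is real analytic. It is invariant and $d\alpha=\omega$. Cartan's formula gives $d(\alpha(X_n))=\omega(\cdot,X_n)=dJ_n$. Writing $\alpha$ as in \eqref{eq:alpha}, we get
\begin{equation}\label{eq:moment}
a_n|Y_n|^2=\alpha(X_n)=J_n+c_n
\end{equation}
with constants $c_n$.

{\em Step 1: Rescaling.} Differentiate \eqref{eq:moment} at $\psi$ in the direction $h:=(d_\psi Y)^{-1}(p_ne_n)$. Since $X_n(\psi)=(d_\psi Y)^{-1}(ip_ne_n)$ and $(d_\psi Y)^{-1}-\Id$ is compact,
\[
2a_n(\psi)|p_n|^2+O(|p_n|^3)=\omega\big(h,X_n(\psi)\big)=2|p_n|^2\big(1+o(1)\big)\quad\text{as }|n|\to\infty .
\]
As $p_n\neq0$ and $p_n\to0$, it follows that $a_n(\psi)\to1$. Adding the closed invariant form $c\,d\arg Y_n$ to $\alpha$ adds $c/|Y_n|^2$ to $a_n$ and $c$ to $c_n$. Doing this for finitely many $n$, we can assume that $\inf_na_n(\psi)>0$. Then $\sqrt a$ is a real analytic map from a tube into $\ell^\infty$. Put $\widetilde Y:=\sqrt a\,Y$. We have
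\[
d_\psi\widetilde Y=\sqrt{a(\psi)}\;d_\psi Y+p\;d_\psi\sqrt a .
\]
Here $\sqrt{a_n(\psi)}\to1$, and multiplication by $p$ is compact from $\ell^\infty$ to $\ell^2$. So $\widetilde Y$ is admissible. By \eqref{eq:moment}, $|\widetilde Y_n|^2=J_n+c_n$ for all $n$. Hence $\widetilde Y$ is a chart, by Lemma \ref{lem:chart} with $K$ large.

{\em Step 2: Rotation.} Apply Lemma \ref{lem:division} to $\widetilde Y$ and $\alpha$, and call the coefficients $\tilde a,\tilde b$. Since $\tilde a_n|\widetilde Y_n|^2=\alpha(X_n)=|\widetilde Y_n|^2$, all $\tilde a_n$ equal one. Put
\[
z:=e^{-i\tilde b}\,\widetilde Y .
\]
As $\tilde b$ is invariant, $y\mapsto e^{-i\tilde b(y)}y$ is a real analytic diffeomorphism of the image of a tube under $\widetilde Y$, with inverse $y\mapsto e^{i\tilde b(y)}y$. So $z$ is an equivariant diffeomorphism, and $|z_n|^2=J_n+c_n$. Finally,
\[
z^*\alpha_0=\sum_n\Big(\im\big(\overline{\widetilde Y_n}\,d\widetilde Y_n\big)-|\widetilde Y_n|^2\,d\tilde b_n\Big)
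=\alpha-d\sum_n\tilde b_n|\widetilde Y_n|^2 ,
\]
and therefore $z^*\omega=d\alpha=\omega$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $z$ and $\W$ from Proposition \ref{prop:canonical}, with $\W$ so small that $S_t=\Phi_{2\pi tk}$ on $\W$ (Proposition \ref{prop:prebirkhoff}). Put $w_n:=-\overline{z_{-n}}$ and $\Psi:=(z,w)$.

{\em Saturation.} Let $\varphi\in\W$. By (T1) and Lemma \ref{lem:spectrum} (i), its orbit lies in $\iso(\varphi)\cap\W$. Conversely, let $\varphi'\in\iso(\varphi)\cap\W$. By Lemma \ref{lem:spectrum} (ii), $J(\varphi')=J(\varphi)$, so $|z_n(\varphi')|=|z_n(\varphi)|$ for all $n$. Hence $z(\varphi')=e^{i\theta}z(\varphi)$ for some $\theta$, and $\varphi'=\Phi_\theta\varphi$. The orbit thus equals $\iso(\varphi)\cap\W$ and is open in $\iso(\varphi)$. It is also compact and connected, so it equals $\iso_o(\varphi)$. Therefore $\W$ is a saturated neighborhood of $\iso_o(\psi)$.

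{\em (NF1).} On $iL^2_r$ we have $-\bar q_n=\int_0^1\varphi_2e^{-2\pi inx}dx$. So the functions $q_n$ and $-\bar q_n$ satisfy the relations required of $z_n$ and $w_{-n}$. The symplectic diffeomorphism $z$ preserves Poisson brackets, which gives (NF1).

{\em (NF2).} On $\W$ we have $z\circ S_t=e^{2\pi itk}z$, and $S_t$ multiplies $q_n$ by $e^{2\pi int}$. Apply Lemma \ref{lem:regularity} of the Appendix to $z$ and to $z^{-1}$.

{\em (NF3).} By (NF2), $\HH\circ\Psi^{-1}$ is real analytic on $z(\W)\cap\h^1$. Let $\varphi\in\W\cap iH^2_r$. By (NF2) the curve $t\mapsto\Phi_{te_n}\varphi$ is smooth in $iH^2_r$. The derivative of $\HH$ along it is $-dJ_n[X_{\HH}]$, which vanishes by \eqref{eq:dJ} and Lemma \ref{lem:lax} (iii). So $\HH\circ\Psi^{-1}$ is invariant under $z\mapsto e^{i\theta}z$ for $z\in\h^2$ and finitely supported $\theta$. By density and continuity this holds for all $z\in z(\W)\cap\h^1$ and all $\theta\in\G$. The function therefore depends only on $I_n=-|z_n|^2$, $n\in\Z$.
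\end{proof}

\section{Appendix: Auxiliary results}

We have used two textbook facts.

\begin{itemize}
\item[(A1)] A locally bounded map from an open subset of a complex Banach space to a Banach space $E$ is analytic if its composition with each functional in some norming subset of $E^*$ is analytic. In particular, for $E=\ell^1$ or $\ell^\infty$ it suffices that the components be analytic.
\item[(A2)] A bounded operator from a Hilbert space to $\ell^1$ is compact. Indeed, weakly convergent sequences in $\ell^1$ converge in norm, by Schur's theorem.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:l2}]
Iterating the integral equation for $M$ gives $M-E_\lambda=\sum_{j\ge1}M_j$, where
\[
M_j(x)=\int_{0<x_1<\dots<x_j<x}E_\lambda(x-x_j)P_\varphi(x_j)\cdots E_\lambda(x_2-x_1)P_\varphi(x_1)E_\lambda(x_1)\,dx_1\cdots dx_j .
\]
Note that $E_\lambda(-x_1)P_\varphi(x_1)E_\lambda(x_1)=P_\varphi(x_1)E_\lambda(2x_1)$, so the integral over $x_1$ is a Fourier integral. By Plancherel's theorem its $L^2$-norm on any line $\im\lambda=\eta$, $|\eta|\le2$, is at most $C\|\varphi\|$. By Minkowski's inequality the $L^2$-norm of $M_j(x)$ on this line is at most $C\|\varphi\|^j/(j-1)!$. So $M(x)-E_\lambda(x)$ has norm at most $C\|\varphi\|e^{\|\varphi\|}$ in $L^2(\{|\im\lambda|<2\})$. The claim follows from the mean value inequality on the disjoint disks $\{|\lambda-n\pi|<3/2\}$.
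\end{proof}

\begin{Lem}\label{lem:regularity}
Let $k,k'\in\Z^\Z$ satisfy $k_n=k_n'=n$ for large $|n|$. Let $O\subseteq\ell^2$ be open and invariant under $y\mapsto e^{2\pi itk}y$, and let $f:O\to\ell^2$ be real analytic with
\[
f(e^{2\pi itk}y)=e^{2\pi itk'}f(y),\qquad t\in\R .
\]
Then, for every integer $N\ge0$, $f$ restricts to a real analytic map $O\cap\h^N\to\h^N$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:regularity}]
Let $\mathcal C:=C^N(\T,\ell^2)$, and consider the linear maps
\[
\Lambda:\h^N\to\mathcal C,\quad(\Lambda y)(t):=e^{2\pi itk}y,\qquad
\Lambda':\mathcal C\to\h^N,\quad\Lambda'\gamma:=\int_0^1e^{-2\pi itk'}\gamma(t)\,dt .
\]
Both are bounded, the second by $N$ integrations by parts. By equivariance, $f(y)=\Lambda'(f\circ\Lambda y)$ for $y\in O\cap\h^N$. So it suffices to show that $\gamma\mapsto f\circ\gamma$ is real analytic from a neighborhood of $\Lambda y$ in $\mathcal C$ to $\mathcal C$.

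The loop $\Lambda y$ is compact, so $f$ extends to a bounded analytic map on a complex $2\delta$-neighborhood of it. By the chain rule and Cauchy's estimates, $\gamma\mapsto f\circ\gamma$ is bounded on the $\delta$-ball around $\Lambda y$ in the complexification of $\mathcal C$. For each $t$ and each $j\le N$, the value $\p_t^j(f\circ\gamma)(t)$ depends analytically on $\gamma$. Now apply (A1).
\end{proof}

\end{document}
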